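\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oK}{\overline{K}}
\newcommand{\ou}{\overline{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}

\begin{document}

\title{\bf Fractional combinatorial Calabi flow with surgery\\ for discrete conformal structures on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
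\maketitle

\begin{abstract}
Wu and Xu conjectured that the fractional combinatorial Calabi flow with surgery converges exponentially fast, after finitely many edge flips, for all Euclidean and hyperbolic discrete conformal structures with vertex weights in $\{0,1\}$. We prove this for every order $s\in\R$ under the structure condition, with one degenerate equality case of that condition removed, and we show that the conjecture can fail in that case. Intersecting circles, disjoint circles and point circles may occur on the same surface. We also characterize the attainable curvatures by linear inequalities. The two extreme cases of this characterization are Thurston's circle packing theorem and the discrete uniformization theorems of Gu et al.\ and Bobenko-Lutz.
\end{abstract}

\section{Introduction}

Combinatorial curvature flows deform a polyhedral metric on a surface, inside a discrete conformal class, towards a metric with prescribed curvature. The basic examples are the combinatorial Ricci flow of Chow-Luo \cite{CL}, the combinatorial Yamabe flow of Luo \cite{L} and the combinatorial Calabi flow of Ge \cite{Ge}. Wu-Xu \cite{WX} placed them in a one-parameter family, the fractional combinatorial Calabi flow, and conjectured that this flow converges after finitely many edge flips whenever the target curvature is attainable. In this paper we prove their conjecture outside one explicit degenerate case, in which we give a counterexample.

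Let $M$ be a connected closed surface and $\T=(V,E,F)$ a triangulation of $M$. Loops and multiple edges are allowed, and triangulations are considered up to isotopy fixing $V$. Let $\eps:V\to\{0,1\}$ and $\eta:E\to\R$ be weights. The vertex set $V$ and the weight $\eps$ are fixed throughout.

\begin{definition}[\cite{G,GT,ZGZLYG}]\label{def DCS}
A discrete conformal structure is a function $f:V\to\R$, to which one associates the edge lengths given by
\[
l_{ij}^2=\eps_ie^{2f_i}+\eps_je^{2f_j}+2\eta_{ij}e^{f_i+f_j}
\]
in the Euclidean background geometry, and by
\[
\cosh l_{ij}=\sqrt{(1+\eps_ie^{2f_i})(1+\eps_je^{2f_j})}+\eta_{ij}e^{f_i+f_j}
\]
in the hyperbolic background geometry.
\end{definition}

A vertex with $\eps_i=1$ carries a circle, and $\eta_{ij}$ is the inversive distance of two such circles. The case $\eps\equiv0$ is vertex scaling. Define $u_i$ by $e^{-f_i}=-\sinh u_i$ if the geometry is hyperbolic and $\eps_i=1$, and put $u_i=f_i$ otherwise. The conformal factor $u$ ranges over $U=\R^V$ in the Euclidean case and over $U=\{u\in\R^V\mid u_i<0 \text{ if } \eps_i=1\}$ in the hyperbolic case. If all triangles are nondegenerate, the curvature $K_i$ is $2\pi$ minus the sum of the inner angles $\theta_i^{jk}$ at $i$. A \emph{target} is a function $\oK:V\to(-\infty,2\pi)$, required to satisfy $\sum_i\oK_i=2\pi\chi(M)$ in the Euclidean case. The fractional combinatorial Calabi flow of order $s\in\R$ is
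\begin{equation}\label{flow}
\frac{du}{dt}=-L^s(K-\oK),\qquad L=\frac{\partial K}{\partial u},
\end{equation}
where $L^s$ is the spectral power with $0^s=0$. It is defined in \cite{WX} under the \emph{structure condition}
\begin{align}
\eps_i\eps_j+\eta_{ij}&>0\quad\text{for every edge } ij,\label{S1}\\
\gamma_i^{jk}:=\eps_i\eta_{jk}+\eta_{ij}\eta_{ik}&\geq0\quad\text{for every corner $i$ of every face } ijk,\label{S2}
\end{align}
which makes $L$ positive semi-definite \cite{X}.

We call $(\T,\eta,u)$ a \emph{weighted Delaunay triple} if all its triangles are nondegenerate and every edge $ij$, with adjacent faces $ijk$ and $ijl$, satisfies
\begin{equation}\label{Del}
\frac{\partial\theta_i^{jk}}{\partial u_j}+\frac{\partial\theta_i^{jl}}{\partial u_j}\geq0 .
\end{equation}
Here the factors at the three corners of a face are treated as independent variables. For a simplicial triangulation, (\ref{Del}) reads $\partial K_i/\partial u_j\le0$. An edge is \emph{flat} if equality holds. An edge can be \emph{flipped} if its two faces are distinct and form a strictly convex quadrilateral. It is then replaced by the other diagonal, whose weight is chosen so that $u$ and the metric are unchanged.

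The \emph{flow with surgery} starts from a weighted Delaunay triple and follows (\ref{flow}) until a time $T$ such that some edge would violate (\ref{Del}) on an interval $(T,T+\epsilon)$. One such edge is flipped at time $T$, and the flow is restarted on the new triangulation. Several flips may occur at the same time.

\begin{conjecture}[Wu-Xu \cite{WX}, Conjecture 1]\label{conj}
If the target $\oK$ is attainable, then for every $s\in\R$ and all initial data the flow with surgery is defined for all $t\ge0$, involves only finitely many flips, and converges exponentially fast.
\end{conjecture}

The cases $s=0,1$ go back to Xu \cite{X}. Because of Thurston's obstructions, ``attainable'' has to be understood inside the discrete conformal class of the initial metric, which is defined below.

Wu-Xu proved the conjecture for $\eps\equiv1$ and $\eta\in(-1,1]$, where no flip occurs. They also proved convergence, without finiteness of the flips, for $\eps\equiv0$, using the discrete uniformization theorems of \cite{GGLSW,GLSW}. Bobenko-Lutz \cite{BL1,BL2} extended these uniformization theorems to pairwise disjoint vertex circles; see also Zhu \cite{Z1,Z2}. On this basis Xu-Zheng \cite{XZ1} obtained convergence for all $s$ for Euclidean inversive distance circle packings with $\eta>1$, and left the finiteness of the flips open. Hyperbolic inversive distance circle packings are the subject of \cite{XZ2}. For vertex scaling, finiteness of the flips was proved by Wu \cite{W} for $s=0$ and is stated in \cite{ZX} for $s=1$. As far as we know, there has been no theory of surgery for surfaces on which some adjacent circles intersect while others are disjoint.

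Fix weights $(\T_0,\eta_0)$ satisfying the structure condition. An edge $ij$ of $\T_0$ is \emph{overlapping} if $\eps_i=\eps_j=1$ and $\eta_{ij}\le1$, and \emph{separated} otherwise. Let $E_0$ be the set of overlapping edges, and put $\Theta_e=\arccos\eta_e\in[0,\pi)$ for $e\in E_0$.

\begin{definition}\label{def adm}
The weights $(\T_0,\eta_0)$ are \emph{admissible} if, in addition to the structure condition,
\begin{equation}\label{S3}
\gamma_i^{jk}+\gamma_i^{jl}>0
\end{equation}
holds at each end $i$ of each separated edge $ij$ with adjacent faces $ijk$ and $ijl$.
\end{definition}

The structure condition already gives $\gamma_i^{jk}+\gamma_i^{jl}\ge0$, so only an equality case is excluded. For a weighted Delaunay triple with $\eta\ge0$, condition (\ref{S3}) is automatic (Remark \ref{rem automatic}).

\begin{definition}\label{def class}
The \emph{discrete conformal class} $\mathcal D$ of a weighted Delaunay triple $(\T_0,\eta_0,u_0)$ consists of the triples reached from it by finitely many moves of two kinds: a continuous change of $u$ through weighted Delaunay triples with $(\T,\eta)$ fixed, and a flip of a flat edge not in $E_0$.
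\end{definition}

We shall see that, for admissible weights, the edges in $E_0$ never violate (\ref{Del}). So the flow never asks to flip them. Our main result is the following.

\begin{theorem}\label{thm flow}
Let $(\T_0,\eta_0,u_0)$ be a weighted Delaunay triple with admissible weights, in the Euclidean or hyperbolic background geometry, and let $\mathcal D$ be its discrete conformal class. For any $s\in\R$ and any target $\oK$, the following are equivalent.
\begin{description}
\item[(a)] Some triple in $\mathcal D$ has curvature $\oK$.
\item[(b)] For every initial triple in $\mathcal D$, each flip required by the flow with surgery can be performed, the total number of flips is finite, and the solution $u(t)$ exists for all time and converges exponentially fast in $U$.
\end{description}
In this case $u(t)$ does not depend on the choices of edges to flip, and its limit has curvature $\oK$.
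\end{theorem}

Condition (a) can be read off from the initial weights. Cut $M\setminus V$ along $E_0$ and call the pieces \emph{chambers}. For a chamber $\Ch$, let $F(\Ch)$ be its set of faces, $V(\Ch)\subset V$ the set of their vertices, and $\partial\Ch$ its set of boundary sides. An edge of $E_0$ with $\Ch$ on both sides gives two elements of $\partial\Ch$. For $I\subset V$ put
\[
\beta(I)=\sum_{\Ch:\ V(\Ch)\cap I\neq\emptyset}\Big(\pi|F(\Ch)|-\sum_{e\in\partial\Ch\text{ with no end in }I}\Theta_e\Big).
\]
Let $\mathcal K$ be the set of targets such that
\begin{equation}\label{ineq}
\sum_{i\in I}\oK_i>2\pi|I|-\beta(I)
\end{equation}
for all nonempty $I\subsetneq V$ in the Euclidean case, and for all nonempty $I\subseteq V$ in the hyperbolic case.

\begin{theorem}\label{thm unif}
Under the assumptions of Theorem \ref{thm flow}, only finitely many pairs $(\T,\eta)$ occur in $\mathcal D$. Every $u\in U$ is the conformal factor of a triple in $\mathcal D$, and all such triples define the same metric. Its curvature $K(u)$ defines a $C^1$ diffeomorphism onto $\mathcal K$, from $\{u\in\R^V\mid\sum_iu_i=0\}$ in the Euclidean case and from $U$ in the hyperbolic case.
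\end{theorem}

\begin{remark}
If every edge is overlapping, the chambers are the faces and (\ref{ineq}) is the system of inequalities of Thurston \cite{T}; see also \cite{CL,GHZ}. If $E_0=\emptyset$, then $\beta(I)=\pi|F|$ and only the Gauss-Bonnet condition remains. This gives the theorems of \cite{BL1,BL2,GGLSW,GLSW} on prescribed Euclidean and hyperbolic cone angles. Our proof does not use these results. Every Euclidean or hyperbolic polyhedral metric has a Delaunay triangulation, so for vertex scaling Theorem \ref{thm flow} covers all initial metrics and supplies the finiteness of flips expected in \cite{WX}.
\end{remark}

The equality case removed in Definition \ref{def adm} cannot be restored.

\begin{theorem}\label{thm counter}
There are weights on the octahedral triangulation of the sphere, with $\eps\equiv1$ and satisfying the structure condition, that have the following property. In both background geometries and for every $s\ne-1$, there are a weighted Delaunay initial triple and a target attained in its discrete conformal class, such that the flow requires in finite time a flip that would create a triangle of zero area. In particular, Conjecture \ref{conj} does not hold under the structure condition alone.
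\end{theorem}

The main difficulty in Theorems \ref{thm flow} and \ref{thm unif} is that we cannot rely on the structure condition after a flip. We use it only on $\T_0$, to show that each chamber develops onto a convex polygonal cone in Minkowski space. This property does not refer to a triangulation. It allows a convex hull construction in the manner of Epstein-Penner \cite{EP} and Lutz \cite{Lu}, whose link with weighted Delaunay triangulations comes from \cite{BL1,GLSW} when $E_0=\emptyset$. To count flips we follow Wu's strategy \cite{W} of comparing the trajectory, order by order, with solutions of analytic equations. His theorem assumes a $C^1$ vector field, whereas for $s\neq0$ ours involves $L$ and is a priori only Lipschitz. We therefore prove the version that we need.

Section \ref{sec2} collects formulas for one triangle. Section \ref{sec3} describes the weighted Delaunay triangulations in a discrete conformal class. Theorems \ref{thm unif}, \ref{thm flow} and \ref{thm counter} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6} respectively.

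\section{Basic properties of discrete conformal structures}\label{sec2}

Put $\kappa=0$ in the Euclidean case and $\kappa=1$ in the hyperbolic case. Set
\[
z_i=e^{-f_i},\qquad w_i=\sqrt{z_i^2+\kappa\eps_i}.
\]
Thus $(w_i,z_i)=(\cosh u_i,-\sinh u_i)$ if $\kappa\eps_i=1$, and $w_i=z_i=e^{-u_i}$ otherwise. In all cases $dw_i=-z_i\,du_i$ and $dz_i=-w_i\,du_i$. The map $u\mapsto w$ is an analytic diffeomorphism from $U$ onto $\{w\mid w_i>\kappa\eps_i\}$. We also use the larger set
\[
\widehat W=\{w\in\R_{>0}^V\mid w_i\ge\kappa\eps_i\},
\]
on which $z_i=\sqrt{w_i^2-\kappa\eps_i}$ may vanish. This corresponds to a hyperbolic circle of infinite radius.

For a face $ijk$, write $\gamma_i=\gamma_i^{jk}$, $\delta_{ij}=\eta_{ij}^2-\eps_i\eps_j$, and
\[
G=\begin{pmatrix}\eps_i&-\eta_{ij}&-\eta_{ik}\\-\eta_{ij}&\eps_j&-\eta_{jk}\\-\eta_{ik}&-\eta_{jk}&\eps_k\end{pmatrix},\qquad
\adj G=\begin{pmatrix}-\delta_{jk}&\gamma_k&\gamma_j\\ \gamma_k&-\delta_{ik}&\gamma_i\\ \gamma_j&\gamma_i&-\delta_{ij}\end{pmatrix},\qquad D=-\det G .
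\]
An edge of $\T_0$ is separated exactly when $\delta_{ij}>0$, and then $\eta_{ij}>0$. Define
\begin{gather*}
(h_i,h_j,h_k)^T=(\adj G)(w_i,w_j,w_k)^T,\qquad Q=h_iw_i+h_jw_j+h_kw_k+\kappa D,\\
\rho_{ij}=\eps_iw_j^2+\eps_jw_i^2+2\eta_{ij}w_iw_j+\kappa\delta_{ij},\\
B_i=\eps_iw_jw_k+\eta_{ij}w_iw_k+\eta_{ik}w_iw_j-\eta_{jk}w_i^2+\kappa\gamma_i .
\end{gather*}
Jacobi's identity for minors, applied to $G$ and to $\left(\begin{smallmatrix}G&-w\\-w^T&\kappa\end{smallmatrix}\right)$, gives
\begin{equation}\label{jacobi}
\gamma_i^2-\delta_{ij}\delta_{ik}=\eps_iD,\qquad h_k^2+\delta_{ij}Q=D\rho_{ij}.
\end{equation}

Let $(\sn l,\cs l)$ stand for $(l,1)$ if $\kappa=0$ and for $(\sinh l,\cosh l)$ if $\kappa=1$. The following formulas are known \cite{G,GT,X}. We include the computation because we use them without (\ref{S2}).

\begin{lemma}\label{lem triangle}
Suppose that the three sides of a face satisfy (\ref{S1}). Then $\rho_{ij}>0$ on $\widehat W$, and for $\kappa=1$
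\begin{equation}\label{CS}
w_iw_j+\eta_{ij}-z_iz_j\ge\eps_i\eps_j+\eta_{ij}>0 .
\end{equation}
For $u\in U$ the triangle is nondegenerate if and only if $Q>0$. In that case
\begin{gather}
\cos\theta_i=\frac{B_i}{\sqrt{\rho_{ij}\rho_{ik}}},\qquad \sin\theta_i=\frac{z_i\sqrt Q}{\sqrt{\rho_{ij}\rho_{ik}}},\label{angle}\\
\frac{\partial\theta_i}{\partial u_j}=\frac{z_iz_jh_k}{\rho_{ij}\sqrt Q},\qquad
\frac{\partial\theta_i}{\partial u_i}=-\cs l_{ij}\,\frac{\partial\theta_j}{\partial u_i}-\cs l_{ik}\,\frac{\partial\theta_k}{\partial u_i}.\label{deriv}
\end{gather}
\end{lemma}

\begin{proof}
For $\kappa=0$ we have $\rho_{ij}\ge2(\eps_i\eps_j+\eta_{ij})w_iw_j$. For $\kappa=1$, (\ref{CS}) is the Cauchy-Schwarz inequality, and $\rho_{ij}=(w_iw_j+\eta_{ij})^2-z_i^2z_j^2$. Definition \ref{def DCS} becomes
\begin{equation}\label{length}
\sn l_{ij}=\frac{\sqrt{\rho_{ij}}}{z_iz_j},\qquad \cs l_{ij}=\frac{w_iw_j+\kappa\eta_{ij}}{z_iz_j}.
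\end{equation}
If $m$ is the semiperimeter, Heron's expression $4\sn m\,\sn(m-l_{ij})\sn(m-l_{ik})\sn(m-l_{jk})$ equals $Q/(z_iz_jz_k)^2$. This gives the criterion for nondegeneracy. It also gives $A:=\sn l_{ij}\sn l_{ik}\sin\theta_i=\sqrt Q/(z_iz_jz_k)$, which together with the cosine law yields (\ref{angle}). Differentiating the cosine law and (\ref{length}), we get
\[
d\theta_i=\frac{\sn l_{jk}}{A}\big(dl_{jk}-\cos\theta_j\,dl_{ij}-\cos\theta_k\,dl_{ik}\big),\qquad
\frac{\partial l_{ij}}{\partial u_j}=\frac{\eps_jw_i+\eta_{ij}w_j}{z_j\sqrt{\rho_{ij}}}.
\]
The first formula in (\ref{deriv}) now follows from the polynomial identity
\[
\rho_{ij}(\eps_jw_k+\eta_{jk}w_j)-B_j(\eps_jw_i+\eta_{ij}w_j)=z_j^2h_k .
\]
The second follows from $\sn l_{jk}\cos\theta_j=\cs l_{ik}\sn l_{ij}-\cs l_{ij}\sn l_{ik}\cos\theta_i$ and the same identity with $j,k$ exchanged.
\end{proof}

For an edge $e=ij$ with adjacent faces $ijk$ and $ijl$, put
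\[
\omega_e=\frac1{\rho_{ij}}\Big(\frac{h_k}{\sqrt{Q_{ijk}}}+\frac{h_l}{\sqrt{Q_{ijl}}}\Big).
\]
By Lemma \ref{lem triangle}, condition (\ref{Del}) says that $\omega_e\ge0$, and $L$ is the symmetric matrix with
\begin{equation}\label{form}
x^TLx=\sum_{e=ij\in E}\omega_e\big[(w_iw_j+\kappa\eta_{ij})(x_i^2+x_j^2)-2z_iz_jx_ix_j\big].
\end{equation}

Call a face of $\T_0$ \emph{rigid} if its three sides are overlapping. Such a face is a chamber by itself. We call all other chambers \emph{flexible}. Every face of a flexible chamber has a separated side.

\begin{lemma}\label{lem faces}
Suppose that the structure condition holds on the face $ijk$.
\begin{description}
\item[(a)] If the face is rigid, then on $\widehat W$ we have $Q>0$ and $h_i,h_j,h_k\ge0$, and at most one of $h_i,h_j,h_k$ vanishes.
\item[(b)] If the face is not rigid, then $D>0$ and $G$ has signature $(2,1)$.
\end{description}
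\end{lemma}

\begin{proof}
(a) All entries of $\adj G$ are nonnegative. If $h_k=0$, then $\eta_{ij}=1$ and $\eta_{ik}+\eta_{jk}=0$. Hence $|\eta_{ik}|=|\eta_{jk}|<1$ and $h_i,h_j>0$. This also gives $Q>0$ for $\kappa=0$. For $\kappa=1$,
\[
Q(w_i,w_j,w_k)\ge Q(1,1,1)=2(1+\eta_{ij})(1+\eta_{ik})(1+\eta_{jk})>0 .
\]

(b) Let $ij$ be separated. If $\eta_{ik},\eta_{jk}\ge0$, then
$D=\eps_k\delta_{ij}+\eps_i\eta_{jk}^2+\eps_j\eta_{ik}^2+2\eta_{ij}\eta_{ik}\eta_{jk}$
is positive, by its first term if $\eps_k=1$ and by its last term if $\eps_k=0$. If, say, $\eta_{ik}<0$, then $\eps_i=1$ and $\delta_{ik}<0$, so $D>0$ by (\ref{jacobi}). Finally, the $ij$ block of $G$ has signature $(1,1)$.
\end{proof}

\begin{remark}\label{rem automatic}
Suppose that $\eta\ge0$, that $ij$ is separated and that $\gamma_i^{jk}=0$. Then $\eps_i=1$ and $\eta_{ik}=\eta_{jk}=0$, so $h_k=-\delta_{ij}w_k<0$. If this happens on both sides of $ij$, then $\omega_{ij}<0$. So a weighted Delaunay triple satisfying (\ref{S1}) and $\eta\ge0$ has admissible weights.
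\end{remark}

\section{Weighted Delaunay triangulations in a discrete conformal class}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we make the assumptions of Theorem \ref{thm flow}.

\subsection{Developing a chamber in Minkowski space}

Fix a flexible chamber $\Ch$. Let $\widetilde\Ch$ be its universal cover, triangulated by the lift of $\T_0$, and let $\Gamma$ be the deck group, which is free. As a topological model we glue $\Ch$ from ideal hyperbolic triangles without shear. Then $\widetilde\Ch$ is a convex union of triangles of the Farey tessellation, and its dual graph is a tree. Its vertex set $\V$ lies on a circle and is thus cyclically ordered. The interior edges of $\widetilde\Ch$ are separated and its boundary edges are overlapping. Functions on $V$ are pulled back to $\V$.

Let $\R^{2,1}$ be Minkowski space, in which $x$ is timelike if $\ip xx<0$. By Lemma \ref{lem faces}(b) we can choose vectors $v_a\in\R^{2,1}$, $a\in\V$, face by face along the tree, with two properties. The three vectors of each face have Gram matrix $G$. For adjacent faces $ijk$ and $ijl$, the vectors $v_k$ and $v_l$ lie on opposite sides of the Lorentzian plane spanned by $v_i,v_j$. This family is unique up to $O(2,1)$, so each $g\in\Gamma$ induces an isometry taking every $v_a$ to $v_{ga}$.

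For a face $ijk$ put
\begin{equation}\label{dual}
n_k=\frac{\gamma_jv_i+\gamma_iv_j-\delta_{ij}v_k}{D},
\end{equation}
and define $n_i,n_j$ likewise. Then $\ip{n_k}{v_k}=-1$, $\ip{n_k}{v_i}=\ip{n_k}{v_j}=0$, $\ip{n_k}{n_k}=\delta_{ij}/D$ and $\ip{n_i}{n_k}=-\gamma_j/D$. If $ij$ is overlapping, all coefficients in (\ref{dual}) are nonnegative.

If the interior edge $e=ij$ is co-oriented so as to enter the face $ijk$, let $\nu_e=-\sqrt{D/\delta_{ij}}\,n_k$. This is the unit normal of the plane of $v_i,v_j$ that points to the side of $v_k$. If the interior edge $e'=jk$ is co-oriented so as to leave this face, then $\nu_{e'}=\sqrt{D/\delta_{jk}}\,n_i$. Taking products with the basis $v_i,v_j,\nu_e$, we find
\begin{align}
v_k&=\frac{\gamma_jv_i+\gamma_iv_j}{\delta_{ij}}+\sqrt{\frac{D}{\delta_{ij}}}\;\nu_e,\label{step1}\\
\nu_{e'}&=\sqrt{\frac{D}{\delta_{jk}}}\;\frac{\eps_jv_i+\eta_{ij}v_j}{\delta_{ij}}+\frac{\gamma_j}{\sqrt{\delta_{ij}\delta_{jk}}}\;\nu_e .\label{step2}
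\end{align}
All coefficients are nonnegative, and the last one in (\ref{step2}) is at least $1$ by (\ref{jacobi}). For $x\in\R^{2,1}$ write
\[
y_a=y_a(x)=-\ip x{v_a},\qquad \sigma_e=\sigma_e(x)=-\ip x{\nu_e}.
\]

A \emph{gallery} is the sequence $e_1,\dots,e_m$ of edges crossed by a path without backtracking in the dual tree, co-oriented along the path. Its \emph{pivots} are the vertices $j_r=e_r\cap e_{r+1}$. Its \emph{tip} is the vertex opposite to $e_m$ in the face that $e_m$ enters. We abbreviate $\sigma_r=\sigma_{e_r}$. Since $\T_0$ has finitely many faces, induction with (\ref{step1}) and (\ref{step2}) gives the following.

\begin{lemma}\label{lem prop}
There is $c\in(0,1]$, depending only on $(\T_0,\eta_0)$, such that the following holds for every gallery with $e_1=ij$ and tip $b$. We have $v_b=\alpha_1v_i+\alpha_2v_j+\alpha_3\nu_{e_1}$ with $\alpha_1,\alpha_2\ge0$ and $\alpha_3>0$. If $x$ satisfies $y_i,y_j,\sigma_1\ge0$, then $y\ge0$ at the ends of every $e_r$, and
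\[
\sigma_{r+1}\ge\sigma_r+c\,y_{j_r},\qquad y_b\ge c\,\sigma_m .
\]
\end{lemma}

\begin{lemma}\label{lem convex}
Any finite set of at least three vectors $v_a$ spans a pointed three-dimensional cone whose extreme rays are exactly these vectors, in the cyclic order of $\V$.
\end{lemma}

\begin{proof}
Let $ijk$ be a face and $x=n_k$, so that $y_i=y_j=0$ and $y_k=1$. We claim that $y_b>0$ for every $b\ne i,j$ on the same side of $ij$ as $k$. We may assume that $b$ is the tip of a gallery leaving the face through $e_1=jk$. Then $\sigma_1=\gamma_j/\sqrt{D\delta_{jk}}\ge0$. If $\sigma_1>0$, the claim follows from Lemma \ref{lem prop}.

Suppose that $\sigma_1=0$. Then $\gamma_j^{ik}=0$, which forces $\eps_j=1$. By (\ref{S3}), $\gamma_j^{kl}>0$ in the next face $jkl$, so $y_l>0$ by (\ref{step1}). If the gallery continues, (\ref{step2}) gives $\sigma_2>0$, because the coefficient of $y_k$ in $\sigma_2$ is a positive multiple of $\eps_j$ or of $\eta_{jk}$. Lemma \ref{lem prop} now proves the claim.

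Every finite subset of $\V$ is contained in the vertex set of a polygon formed by finitely many faces. By the claim, for each side of this polygon there is a linear function that vanishes on the vectors of its two ends and is positive on those of all other vertices. The sum of these functions is positive on all the vectors. Hence they span a pointed cone in which each consecutive pair spans a facet.
\end{proof}

In particular, any three of the $v_a$ are linearly independent. Moreover, $v_{a'}$ and $v_{b'}$ lie on opposite sides of the plane of $v_a,v_b$ exactly when the geodesics $ab$ and $a'b'$ cross. In that case
\begin{equation}\label{cross}
\alpha_1v_a+\alpha_2v_b=\alpha_3v_{a'}+\alpha_4v_{b'}\quad\text{for some }\alpha_1,\dots,\alpha_4>0 .
\end{equation}

\subsection{The cell decomposition of a chamber}

For $w\in\R_{>0}^V$ consider the closed convex set
\[
P_w=\{p\in\R^{2,1}\mid y_a(p)\ge w_a\text{ for all }a\in\V\}.
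\]
A vertex $a$ is a \emph{contact} of $p\in P_w$ if $y_a(p)=w_a$. A face is a \emph{base} of $p$ if $\sigma_e(p)\ge0$ for each of its separated sides $e$, co-oriented outwards.

\begin{lemma}\label{lem P}
The set $P_w$ is nonempty. Every $p\in P_w$ has a base and is timelike. In a neighborhood of $p$, all but finitely many of the inequalities defining $P_w$ hold strictly.
\end{lemma}

\begin{proof}
By (\ref{S3}) there is an interior edge $e=ij$ entering a face $ijk$ with $\gamma_i>0$. Take $x$ with $y_i=y_j=1$ and with $\sigma_e$ negative and close to $0$. By (\ref{step1}) and (\ref{step2}), $y_k>0$ and all outward values of $\sigma$ on this face are positive. Lemma \ref{lem prop} gives $\inf_ay_a(x)>0$, so a multiple of $x$ lies in $P_w$.

Let $p\in P_w$. Start at any face, and keep crossing sides whose outward value of $\sigma$ is negative. This produces a gallery $e_1,\dots,e_m$. Lemma \ref{lem prop}, applied to the reversed gallery, gives $-\sigma_1\ge(m-1)c\min w$. So the process stops, and it stops at a base $ijk$. Write $p=x_iv_i+x_jv_j+x_kv_k$. Then $x_k=-\ip p{n_k}\ge0$. This follows from the definition of a base if $ij$ is separated, and from (\ref{dual}) if $ij$ is overlapping. Likewise $x_i,x_j\ge0$. Hence $\ip pp=-x_iy_i-x_jy_j-x_ky_k<0$.

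Finally, fix $m$ so large that $c\,\sigma_m(p)>\max w$ for each of the finitely many galleries of length $m$ leaving the base. These inequalities persist for $x$ near $p$, and so does the positivity of $y$ at the ends of $e_m$. By Lemma \ref{lem prop}, $y_a(x)>w_a$ for every vertex $a$ beyond these edges.
\end{proof}

The next lemma is the analogue of the finiteness theorems of Akiyoshi \cite{Ak} and Lutz \cite{Lu}.

\begin{lemma}\label{lem finite}
There is $m_0$, independent of $w$ and of $p\in P_w$, such that a gallery which leaves a base of $p$ and whose tip is a contact of $p$ has length at most $m_0$.
\end{lemma}

\begin{proof}
Let $b$ be the tip. Since $w$ is $\Gamma$-invariant,
\begin{equation}\label{minimal}
y_b\le y_{gb}\quad\text{for all } g\in\Gamma .
\end{equation}
We bound first the number of consecutive equal pivots, and then the number of changes of pivot.

Suppose that more than $4|E|$ consecutive edges contain the same vertex $j$. Then two of them, $e_r=ij$ and $e_{r'}$ with $r<r'$, are related by some $g\in\Gamma$ that fixes $j$ and respects the co-orientations. At each step from an edge $i'j$ to the next edge $jk$, (\ref{step1}) and (\ref{jacobi}) give $y_k/\sqrt{\delta_{jk}}\ge y_{i'}/\sqrt{\delta_{i'j}}$. Hence $y_{gi}\ge y_i$. Also $\sigma_{r'}>\sigma_r$. By Lemma \ref{lem prop}, $v_b=\alpha_1v_{gi}+\alpha_2v_j+\alpha_3\nu_{e_{r'}}$ with $\alpha_1,\alpha_2\ge0$ and $\alpha_3>0$. Then $v_{g^{-1}b}=\alpha_1v_i+\alpha_2v_j+\alpha_3\nu_{e_r}$, so $y_{g^{-1}b}<y_b$. This contradicts (\ref{minimal}).

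Now suppose that $j_r\ne j_{r-1}$. These two vertices are the ends of $e_r$, and $j_r$ is the tip of $e_1,\dots,e_{r-1}$. Put $N_r=\max(\sigma_r,y_{j_{r-1}},y_{j_r})>0$. Lemma \ref{lem prop} gives
\[
\sigma_{r+1}\ge cN_r,\qquad \sigma_{r+1}\ge(1+c^2)\sigma_{r-1}.
\]
If there are $q\geq1$ changes of pivot and the first has index $r$, it follows that
\[
y_b\ge c^2(1+c^2)^{\lfloor (q-1)/2\rfloor}N_r .
\]
On the other hand, some $gb$ belongs to a face at most $|F|$ steps from $e_r$. There are finitely many such configurations modulo $\Gamma$, so $v_{gb}$ has uniformly bounded coordinates in the basis $v_{j_{r-1}},v_{j_r},\nu_{e_r}$. Thus $y_{gb}\le CN_r$, and (\ref{minimal}) bounds $q$.
\end{proof}

If $p\in P_w$ has at least three contacts, we call the ideal polygon spanned by them in $\widetilde\Ch$ a \emph{cell} of $w$. The cell determines $p$.

\begin{proposition}\label{prop cells}
The cells of $w$ form a locally finite $\Gamma$-invariant decomposition of $\widetilde\Ch$ into finite polygons with trivial stabilizers. Every $a\in\V$ is a vertex of a cell. Only finitely many decompositions occur as $w$ ranges over $\R^V_{>0}$.
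\end{proposition}

\begin{proof}
By Lemma \ref{lem finite}, each cell lies in the union of the faces at most $m_0$ steps from one face. So cells are finite polygons, and only finitely many cells meet a given face, even if all $w$ are allowed. The stabilizers are finite, hence trivial. As $\Ch$ has finitely many faces, the last assertion follows.

Let $p\ne p'$ define two cells. The function $\ip{p-p'}{\cdot}$ is nonnegative on the contact vectors of $p$ and nonpositive on those of $p'$. So the cones spanned by these two sets have disjoint interiors. By Lemma \ref{lem convex}, the cells have disjoint interiors.

Move a point of $P_w$ along a ray on which some $y_a$ decreases. By the last assertion of Lemma \ref{lem P}, the last point of the ray in $P_w$ has a contact $a$ for which $y_a$ decreases. If there are fewer than three contacts, we can choose a ray that preserves them and so gain a contact. Hence a cell exists. Let $ab$ be a side of a cell that is not a boundary edge of $\widetilde\Ch$. Move $p$ orthogonally to $v_a$ and $v_b$, in the direction in which $y$ increases at the other vertices of the cell. By Lemma \ref{lem convex}, $y$ decreases exactly at the vertices on the other side of $ab$. We obtain a cell on that side having $ab$ as a side. The union of the cells is therefore open and closed in the interior of $\widetilde\Ch$, so it is all of $\widetilde\Ch$.

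Finally, an edge ending at $a$ is covered by finitely many cells, and one of them must have $a$ as a vertex.
\end{proof}

\begin{lemma}\label{lem S1}
For distinct $a,b\in\V$, the number $\eta_{ab}:=-\ip{v_a}{v_b}$ satisfies $\eps_a\eps_b+\eta_{ab}>0$.
\end{lemma}

\begin{proof}
Let $\eps_a=0$ and take $x=v_a$, so that $y_b=\eta_{ab}$. This is positive if $b$ is adjacent to $a$. Otherwise $b$ is the tip of a gallery that leaves a face $aik$ through $e_1=ik$. There $y_i,y_k,\sigma_1>0$, so $y_b>0$ by Lemma \ref{lem prop}.

Let $\eps_a=\eps_b=1$ and take $w\equiv1$. By Proposition \ref{prop cells}, $P_w$ contains a point with $y_a\le y_b$ and a point with $y_b\le y_a$. Hence it contains a point with $y_a=y_b$. The nonzero vector $v_a-v_b$ is orthogonal to this timelike vector, so $2+2\eta_{ab}=\ip{v_a-v_b}{v_a-v_b}>0$.
\end{proof}

\subsection{The discrete conformal class and its Laplace operator}

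Given $w\in\R^V_{>0}$, subdivide the cells of $w$ in all flexible chambers equivariantly by diagonals, and keep the rigid faces. This gives a triangulation $\T$ of $M$ containing $E_0$, and we say that $\T$ \emph{refines the cells of $w$}. We give its edges in the flexible chambers the weights $\eta_{ab}$ of Lemma \ref{lem S1}. The weights on $E_0$ are unchanged. Let $\mathfrak T$ be the set of all weighted triangulations obtained in this way. It is finite, and its members satisfy (\ref{S1}). Since the weights are determined by $\T$, we omit them from the notation.

Let $\T$ be $\T_0$ or a member of $\mathfrak T$, and let $\triangle=ijk$ be a lifted face of $\T$ in a flexible chamber. Its vectors form a basis with Gram matrix $G$. So $D=\det(v_i,v_j,v_k)^2>0$, and (\ref{dual}) still defines the dual vectors. Put
\[
p_\triangle=w_in_i+w_jn_j+w_kn_k,\qquad \xi=\sqrt D\,n_k .
\]
Thus $p_\triangle$ is the vector with $y=w$ at the three vertices of $\triangle$, and
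\begin{equation}\label{Qp}
Q=D\big(\kappa-\ip{p_\triangle}{p_\triangle}\big),\qquad h_k=-\sqrt D\,\ip{p_\triangle}{\xi},\qquad \ip\xi\xi=\delta_{ij}.
\end{equation}
Since $\ip\xi{\cdot}=\pm\det(v_i,v_j,\cdot)$, the vector $\xi$ depends only on $i$, $j$ and the side of $ij$ on which $\triangle$ lies. If $e=ij\notin E_0$ and $\triangle'=ijl$ is the adjacent face, then the corresponding vector of $\triangle'$ is $-\xi$, and
\[
p_{\triangle'}=p_\triangle+\mu_e\,\xi
\]
for a linear function $\mu_e$ of $w$. This function does not depend on the lift or on the order of the two faces. Define
\[
W_\T=\{w\in\R^V_{>0}\mid\mu_e(w)\ge0\text{ for all edges }e\notin E_0\text{ of }\T\},\qquad U_\T=\{u\in U\mid w(u)\in W_\T\}.
\]

\begin{lemma}\label{lem mu}
\begin{description}
\item[(a)] $\T$ refines the cells of $w$ if and only if $w\in W_\T$. In this case every $p_\triangle$ lies in $P_w$, and $\mu_e=0$ exactly for the diagonals of cells.
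\item[(b)] If $w\in\widehat W$ and $\ip xx<\kappa$ on the segment from $p_\triangle$ to $p_{\triangle'}$, then
\[
\omega_e=\int_0^{\mu_e}\big(\kappa-\ip{p_\triangle+\tau\xi}{p_\triangle+\tau\xi}\big)^{-3/2}\,d\tau .
\]
In particular, $\omega_e$ and $\mu_e$ have the same sign.
\end{description}
\end{lemma}

\begin{proof}
(a) We have $y_a(p_\triangle)-y_a(p_{\triangle'})=\mu_e\ip\xi{v_a}$, and $\ip\xi{v_a}>0$ for all $a\neq i,j$ on the side of $\triangle'$. If $\T$ refines the cells, then $p_\triangle\in P_w$, and taking $a=l$ gives $\mu_e\ge0$. Equality means $p_\triangle=p_{\triangle'}$. Conversely, let all $\mu_e\ge0$. Along the path of faces of $\T$ from $\triangle$ to the nearest face containing $a$, the value $y_a(p)$ does not increase, and it ends at $w_a$. Hence $p_\triangle\in P_w$, and $\triangle$ lies in a cell.

(b) Put $\psi(x)=\ip x\xi\,(\kappa-\ip xx)^{-1/2}$. By (\ref{Qp}), $\rho_{ij}\omega_e=\psi(p_{\triangle'})-\psi(p_\triangle)$. Along $x=p_\triangle+\tau\xi$,
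\[
\frac{d\psi}{d\tau}=\frac{\delta_{ij}(\kappa-\ip xx)+\ip x\xi^2}{(\kappa-\ip xx)^{3/2}} .
\]
The numerator has zero derivative in $\tau$. At $\tau=0$ it equals $\rho_{ij}$, by (\ref{Qp}) and (\ref{jacobi}).
\end{proof}

Write $K^\T$ and $L^\T$ for the curvature and its Jacobian computed on $\T$.

\begin{proposition}\label{prop class}
Let $\T\in\mathfrak T$ and $u\in U_\T$.
\begin{description}
\item[(a)] At all points near $u$, the triangles of $\T$ are nondegenerate, $\omega_e\ge0$ for $e\in E_0$, and $\omega_e$ has the sign of $\mu_e$ for $e\notin E_0$. In particular $(\T,u)$ is weighted Delaunay.
\item[(b)] Every flat edge $e\notin E_0$ can be flipped, and the result is some $\T'\in\mathfrak T$ with $u\in U_{\T'}$. We have $K^\T=K^{\T'}$ and $L^\T=L^{\T'}$ at all points near $u$ where $\mu_e=0$. Every $\T''\in\mathfrak T$ with $u\in U_{\T''}$ is reached from $\T$ by such flips.
\item[(c)] $\mathcal D=\{(\T,u)\mid\T\in\mathfrak T,\ u\in U_\T\}$.
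\end{description}
\end{proposition}

\begin{proof}
(a) Rigid faces are covered by Lemma \ref{lem faces}(a). In a flexible chamber, the vectors $p_\triangle$ and the segments between them lie in $P_w$. So they are timelike at $u$, and therefore near $u$. Now (\ref{Qp}) gives $Q>0$, and Lemma \ref{lem mu}(b) applies. If the side $ij$ of $\triangle$ lies in $E_0$, then $\xi$ is the same as for the face of $\T_0$ on that side. By (\ref{dual}) it is a nonzero nonnegative combination of vectors $v_a$. Since $p_\triangle\in P_w$, we get $h_k>0$ at $u$ and near $u$.

(b) The edge $e$ is a diagonal of a cell. Its two faces are distinct in $M$ because the cell has trivial stabilizer. At any point near $u$ with $\mu_e=0$, the two faces share one timelike vector $p$. We realize their four vertices in the background plane as follows.

If $\kappa=0$, take the points $v_a/w_a$ in the Euclidean plane $\{x\mid\ip px=-1\}$. If $\kappa=1$, consider the form
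\[
(x,x')=\ip x{x'}-\ip px\ip p{x'}.
\]
It is Lorentzian, and $p$ is timelike for it. Moreover $(v_a,v_a)=-z_a^2$, $(v_a,v_b)=-w_aw_b-\eta_{ab}$ and $(v_a,p)<0$. So the points $v_a/z_a$ lie on one sheet of its unit hyperboloid.

In both cases the six distances are given by (\ref{length}) with the weights $\eta_{ab}$, and the four points form a strictly convex quadrilateral by Lemma \ref{lem convex}. Hence the flip is possible, it gives the new edge $kl$ the weight $-\ip{v_k}{v_l}$, and $K^\T=K^{\T'}$. Both diagonals have $\omega=0$. For each of the four sides, the contribution $h/\sqrt Q$ depends only on $p$ and $\xi$, by (\ref{Qp}). So $L^\T=L^{\T'}$ by (\ref{form}). Clearly $\T'$ refines the same cells. The last assertion holds because any two triangulations of a polygon are connected by flips.

(c) At $u_0$ all faces of $\T_0$ have $Q>0$, so $\ip{p_\triangle}{p_\triangle}<\kappa$ in the flexible chambers. For a separated edge $\ip\xi\xi>0$, so $\ip xx$ is convex along the segment in Lemma \ref{lem mu}(b). That lemma therefore gives $\mu_e\ge0$. Thus $\T_0\in\mathfrak T$ and $u_0\in U_{\T_0}$.

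By (a), $U_\T$ is open and closed in the set of weighted Delaunay factors of $\T$. Together with (b), this shows that the moves of Definition \ref{def class} preserve the set on the right of (c). Conversely, the segment from $w(u_0)$ to any $w(u)$ splits into finitely many closed segments, each contained in one convex set $W_\T$. At the division points we change the triangulation using (b).
\end{proof}

\begin{lemma}\label{lem L}
Let $\T\in\mathfrak T$. Formula (\ref{form}) defines a continuous matrix function on $W_\T\cap\widehat W$, with nonpositive off-diagonal entries and nonnegative row sums. For $\kappa=1$ it is positive definite. For $\kappa=0$ it is positive semi-definite with kernel $\R\mathbf 1$, where $\mathbf 1=(1,\dots,1)^T$.
\end{lemma}

\begin{proof}
The argument for Proposition \ref{prop class}(a) applies at every point of $W_\T\cap\widehat W$. It shows that all $Q>0$, that all $\omega_e\ge0$, and that $\omega_e>0$ for every side of a cell. By Lemma \ref{lem faces}(a), $\omega_e>0$ also for at least two sides of each rigid face. So the edges with $\omega_e>0$ form a connected graph, and every vertex lies on such an edge. The assertions now follow from (\ref{form}) and (\ref{CS}).
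\end{proof}

By Proposition \ref{prop class}(b), the analytic functions $K^\T$ and $L^\T$ on the sets $U_\T$ glue to continuous functions $K$ and $L$ on $U$. Splitting segments in the coordinate $w$ as above, we see that $K$ is $C^1$ with Jacobian $L$, and that $L$ is locally Lipschitz.

\begin{lemma}\label{lem cusp}
Let $\kappa=1$. If $w$ stays bounded and $z_i\to0$ along a sequence in $U$, then $K_i\to2\pi$.
\end{lemma}

\begin{proof}
Since $\mathfrak T$ is finite, we may assume that the sequence lies in one $U_\T$. At each corner at $i$ we have $z_i\sqrt Q\to0$. On the other hand,
\[
B_i=(w_iw_j+\eta_{ij})(w_iw_k+\eta_{ik})-z_i^2(w_jw_k+\eta_{jk})
\]
has a positive lower limit by (\ref{CS}). So $\theta_i\to0$ by (\ref{angle}).
\end{proof}

\section{The image of the curvature map}\label{sec4}

We use the continuity method, as in \cite{T,GLSW}. Let $I\subseteq V$ be nonempty, with $I\neq V$ if $\kappa=0$, and put $K_I=\sum_{i\in I}K_i$. For $u\in U$ and $R>1$, let $u^R$ be obtained from $u$ by setting $w_i=R$ for all $i\in I$.

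\begin{lemma}\label{lem limit}
$\lim_{R\to\infty}K_I(u^R)=2\pi|I|-\beta(I)$.
\end{lemma}

\begin{proof}
The points $w(u^R)$ lie on a ray, and there are finitely many convex sets $W_\T$. So one $\T\in\mathfrak T$ has $u^R\in U_\T$ for all large $R$. Let $\Ch$ be a chamber with $V(\Ch)\cap I\ne\emptyset$.

We claim that every interior edge of $\T$ in $\Ch$ has an end in $I$. Otherwise let $ab$ be a lift of an edge violating this. Choose a vertex $a'$ over $I$, and a vertex $b'$ on the other side of $ab$. Pair (\ref{cross}) with $-p_\triangle$ for a face $\triangle$ containing $ab$. This gives $\alpha_1w_a+\alpha_2w_b\ge\alpha_3R$, which is false for large $R$.

It follows that every face in $\Ch$ has a corner in $I$. Indeed, a face without such a corner would have three boundary sides and would be all of $\Ch$. It also follows that the faces with exactly one corner in $I$ correspond bijectively to the sides in $\partial\Ch$ with no end in $I$.

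If $i$ is the only corner of $ijk$ in $I$, then $\eps_j=\eps_k=1$. So $\rho_{ij}/R^2\to1$, $\rho_{ik}/R^2\to1$ and $B_i/R^2\to-\eta_{jk}$. By (\ref{angle}), $\theta_i\to\pi-\Theta_{jk}$.

If $i,k\in I$, then (\ref{length}) shows that $l_{ik}=O(R^{-1})$ and that all three lengths are bounded. So the area tends to $0$ and the angle sum tends to $\pi$. If moreover $j\notin I$, then (\ref{S1}) and (\ref{length}) bound $l_{ij}$ and $l_{jk}$ below by a positive multiple of $R^{-1/2}$. Thus $\theta_j$ is the smallest angle, and it tends to $0$ by the sine law. Hence in every face with at least two corners in $I$, the angles at these corners have sum tending to $\pi$.

Summing over the faces proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm unif}]
The assertions on $\mathcal D$ are contained in Proposition \ref{prop class} and the finiteness of $\mathfrak T$. Let $\Sigma$ be the domain in the statement. It is convex, and $L$ is positive definite on its tangent space. So $K$ is an injective local $C^1$ diffeomorphism from $\Sigma$ to the set of targets.

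By Lemma \ref{lem L}, $K_I$ is nondecreasing in each $u_i$ with $i\in I$, and it is strictly increasing in the direction of the indicator vector $\mathbf 1_I$. Hence $K_I(u)>K_I(u-\mathbf 1_I)\ge K_I(u^R)$ for large $R$. Lemma \ref{lem limit} gives $K(\Sigma)\subset\mathcal K$. Since $\mathcal K$ is convex, it remains to show that $K(\Sigma)$ is closed in $\mathcal K$. Suppose that $K(u^{(n)})\to\oK\in\mathcal K$.

If $\kappa=0$, add constants to $u^{(n)}$ so that $\max_iu_i^{(n)}=0$. This does not change $K$. If $\kappa=1$, we claim that each $z_j^{(n)}$ stays away from $0$. Suppose that $z_j^{(n)}\to0$ along a subsequence, and replace each $w_i^{(n)}$ by $\min(w_i^{(n)},2)$. For large $n$ this fixes $u_j$ and does not decrease any other $u_i$, so it does not increase $K_j$. Lemma \ref{lem cusp} then gives $\oK_j=2\pi$, a contradiction.

In both cases we may pass to a subsequence along which $u_i^{(n)}\to-\infty$ for $i$ in some set $I$, while the other coordinates converge to those of a point $u\in U$. If $\kappa=0$, then $I\neq V$. Suppose that $I\ne\emptyset$. For fixed $R$ and large $n$, monotonicity gives $K_I(u^{(n)})\le K_I((u^{(n)})^R)$. Letting $n\to\infty$ and then $R\to\infty$, we obtain $\sum_{i\in I}\oK_i\le2\pi|I|-\beta(I)$, contrary to (\ref{ineq}). So $I=\emptyset$ and $\oK=K(u)$.
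\end{proof}

\section{Fractional combinatorial Calabi flow with surgery}\label{sec5}

The map $L\mapsto L^s$ is analytic on positive definite matrices. For $\kappa=0$ we apply this on $\mathbf 1^\perp$. Hence $X^\T=-(L^\T)^s(K^\T-\oK)$ is an analytic vector field in a neighborhood of $U_\T$. These fields glue to a locally Lipschitz field on $U$, and we first study the equation
\begin{equation}\label{global}
\frac{du}{dt}=X(u):=-L^s(K-\oK).
\end{equation}

\subsection{Longtime existence and convergence}

\begin{proposition}\label{prop conv}
If $\oK\in K(U)$, then every solution of (\ref{global}) exists for all $t\ge0$ and converges exponentially fast to a point $\ou\in U$ with $K(\ou)=\oK$.
\end{proposition}

\begin{proof}
For $\kappa=0$ the sum $\sum_iu_i$ is preserved. In that case we work in the hyperplane through $u(0)$ on which it is constant, and choose $\ou$ there. The function $\mathcal E(u)=\int_{\ou}^u\sum_i(K_i-\oK_i)\,du_i$ is strictly convex and has its minimum at $\ou$, so its sublevel sets are bounded. Along a solution, $d\mathcal E/dt=-(K-\oK)^TL^s(K-\oK)\le0$. Thus the solution stays in a bounded set $S\subset U$.

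Let $\kappa\eps_i=1$. We claim that $X_i<0$ at all points of $S$ where $u_i$ is close enough to $0$. As in \cite{WX}, the reason is that the $i$-th row of $L^s$ is dominated there by its diagonal entry. If the claim fails, there is a sequence in some $S\cap U_\T$ along which $X_i\ge0$, $z_i\to0$, and $w$ converges in $W_\T\cap\widehat W$. By Lemma \ref{lem L}, $L$ tends to a positive definite matrix. By (\ref{form}), the off-diagonal entries in the $i$-th row of this matrix vanish. Hence $(L^s)_{ij}\to0$ for $j\ne i$, while $(L^s)_{ii}$ has a positive limit. All $K_j$ lie in $[2\pi-\pi|F|,2\pi]$, and $K_i-\oK_i\to2\pi-\oK_i>0$ by Lemma \ref{lem cusp}. So $X_i$ has a negative limit, a contradiction.

The solution therefore stays in a compact convex subset of $U$ containing $\ou$, and exists for all time. On this set the nonzero eigenvalues of $L^{s+1}$ are at least some $\lambda>0$, and $|u-\ou|\le C|K(u)-\oK|$. Since
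\[
\frac d{dt}|K-\oK|^2=-2(K-\oK)^TL^{s+1}(K-\oK)\le-2\lambda|K-\oK|^2,
\]
we get $u(t)-\ou=O(e^{-\lambda t})$.
\end{proof}

\subsection{Curves that follow finitely many analytic vector fields}

For piecewise analytic $C^1$ vector fields on polyhedral decompositions, the following is due to Wu \cite{W}. For part (a) compare also Sussmann \cite{S}.

\begin{proposition}\label{prop ODE}
Let $X_1,\dots,X_q$ be analytic vector fields near $0\in\R^n$. Let $x(t)$ be a $C^1$ curve such that, for every $t$, we have $x'(t)=X_\alpha(x(t))$ for some $\alpha$. Let $g$ be an analytic function near $0$.
\begin{description}
\item[(a)] If $x$ is defined on $[0,\epsilon)$ and $x(0)=0$, then the sign ($+$, $-$ or $0$) of $g(x(t))$ is constant for small $t>0$.
\item[(b)] Suppose that $x(t)=O(e^{-\lambda t})$ as $t\to\infty$ for some $\lambda>0$. Suppose also that $X_\alpha(0)=0$ and $DX_\alpha(0)=-\Lambda$ for all $\alpha$, with one symmetric positive definite matrix $\Lambda$. Then the sign of $g(x(t))$ is constant for large $t$.
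\end{description}
\end{proposition}

\begin{proof}
We work with germs at the \emph{end}, which is $t\to0^+$ in (a) and $t\to\infty$ in (b). In (a), let $\mathcal H$ be the class of functions analytic at $0$, and call the functions $t^k$, $k\in\mathbb Z_{\ge0}$, \emph{gauges}. In (b), the gauges are $e^{-Rt}$, and $\mathcal H$ is the class of functions
\[
h(t)=\Psi(t^{k_1}e^{-\lambda_1t},\dots,t^{k_m}e^{-\lambda_mt}),\qquad \Psi\text{ analytic at }0,\quad k_i\in\mathbb Z_{\ge0},\quad\lambda_i>0 .
\]
Expanding $\Psi$ and collecting equal exponents writes $h$, for large $t$, as a convergent series $\sum_\mu q_\mu(t)e^{-\mu t}$. Here the $q_\mu$ are polynomials and only finitely many $\mu$ lie below any bound. By Taylor's theorem, the finite partial sums, which we call exponential polynomials, approximate $h$ to within any gauge. So either $h=0$, or $h$ is asymptotic to a nonzero multiple of some $t^ke^{-\mu t}$. In both cases, then, each $h\in\mathcal H$ has constant sign near the end. Moreover, if $\phi$ is a gauge and $h=O(\phi)$ along a sequence tending to the end, then $h=O(\phi)$. It suffices to prove that $x\in\mathcal H^n$.

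Let $J_\alpha=\{t\mid x'(t)=X_\alpha(x(t))\}$. These closed sets cover the time interval. Discard the indices for which $J_\alpha$ does not accumulate at the end. We use the following observation.

\smallskip
$(*)$ \emph{Let $h_\alpha\in\mathcal H^n$, let $\phi$ be a gauge, and let $Y(t)$ satisfy $Y-h_\alpha=O(\phi)$ on $J_\alpha$ for every $\alpha$. Then $Y-h_\alpha=O(\phi)$ for every $\alpha$, with no restriction on $t$.}
\smallskip

To see this, join $\alpha$ and $\alpha'$ if $J_\alpha\cap J_{\alpha'}$ accumulates at the end. This graph is connected, since otherwise an interval would split into two disjoint nonempty relatively closed sets. For joined indices, $h_\alpha-h_{\alpha'}=O(\phi)$ along a sequence, and hence for all $t$. So this holds for all pairs, which proves $(*)$.

(a) Let $x_\alpha\in\mathcal H^n$ solve $x_\alpha'=X_\alpha(x_\alpha)$ with $x_\alpha(0)=0$. Suppose that $x-x_\alpha=O(t^k)$ for all $\alpha$, as is true for $k=1$. Then $x'-x_\alpha'=O(t^k)$ on $J_\alpha$, and by $(*)$ for all $t$. So $x-x_\alpha=O(t^{k+1})$. By induction all $x_\alpha$ have the same Taylor series, so they equal one curve $\hat x$. Then $|x'-\hat x'|\le C|x-\hat x|$, and $x=\hat x$ by Gronwall's inequality.

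(b) Write $X_\alpha(x)=-\Lambda x+H_\alpha(x)$, where $H_\alpha$ vanishes to second order. Suppose that $x-P=O(e^{-Rt})$ for an exponential polynomial $P$ and some $R\ge\lambda$, as is true for $P=0$ and $R=\lambda$. Then $P=O(e^{-\lambda t})$, so $H_\alpha(x)-H_\alpha(P)=O(e^{-(R+\lambda)t})$. Apply $(*)$ with $Y=x'+\Lambda x$ and $h_\alpha=H_\alpha(P)$. For every $\alpha$ we obtain
\begin{equation}\label{boot}
x'+\Lambda x-H_\alpha(P)=O(e^{-(R+\lambda)t}),\qquad x'-X_\alpha(x)=O(e^{-(R+\lambda)t}).
\end{equation}
Replace $H_\alpha(P)$ by a sufficiently long partial sum, and solve the first relation by variation of constants in an eigenbasis of $\Lambda$. This gives an exponential polynomial $P_1$ with $x-P_1=O(te^{-(R+\lambda)t})$. So $R$ can be increased by $\lambda/2$. By induction and (\ref{boot}), the error $Z_\alpha=x'-X_\alpha(x)$ is $O(e^{-Rt})$ for every $R$.

Cut off $X_\alpha$ outside a neighborhood of $0$ so that it has a global Lipschitz constant $C$. By Gronwall's inequality, the integral curve of $X_\alpha$ that passes through $x(T)$ at time $T$ is, at any time $t\le T$, within
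\[
\int_t^\infty e^{C(\tau-t)}|Z_\alpha(\tau)|\,d\tau
\]
of $x(t)$. Letting $T\to\infty$ along a subsequence gives an integral curve $x_\alpha$ with $x-x_\alpha=O(e^{-Rt})$ for every $R$.

We now use the Poincar\'e-Dulac theorem \cite[Chapter 5]{Ar}. It states that if the convex hull of the eigenvalues at a zero of a holomorphic vector field does not contain $0$, then a local biholomorphism transforms the field into its linear part plus finitely many resonant monomials. Let $\Lambda_j$ be the eigenvalues of $\Lambda$. A resonant monomial in the $j$-th equation involves only variables with eigenvalue $\Lambda_i<\Lambda_j$. So the normal form is triangular, and the $j$-th component of any of its solutions is a polynomial times $e^{-\Lambda_jt}$. Hence $x_\alpha\in\mathcal H^n$.

The differences $x_\alpha-x_{\alpha'}$ lie in $\mathcal H^n$ and are smaller than every gauge. So all $x_\alpha$ equal one curve $\hat x$. Again $|x'-\hat x'|\le C|x-\hat x|$, and therefore $|x-\hat x|(t)\le e^{C(T-t)}|x-\hat x|(T)$ for $T\ge t$. Letting $T\to\infty$ gives $x=\hat x$.
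\end{proof}

\subsection{Finiteness of the number of surgeries}

Let $u^*\in U_\T$, and let $\varphi$ be the integral curve of $X^\T$ with $\varphi(0)=u^*$. By Proposition \ref{prop class}(a), the surgery rule may select an edge $e$ at $(\T,u^*)$ exactly when $e\notin E_0$, $\mu_e(u^*)=0$, and $\mu_e(\varphi(t))<0$ for all small $t>0$. We call the flip of such an edge \emph{forced}. Since $\varphi$ depends on $\T$, we have to exclude cycles of forced flips at one instant.

\begin{lemma}\label{lem cycle}
Every sequence of successive forced flips at a fixed point $u^*$ has fewer than $|\mathfrak T|$ terms.
\end{lemma}

\begin{proof}
Otherwise there is a cycle $\T_1,\dots,\T_q,\T_{q+1}=\T_1$ of forced flips. Let $\varphi_r$ be the integral curve of $X^{\T_r}$ through $u^*$, and let $\mu_r$ be the function $\mu_e$ of the edge flipped in $\T_r$. By analyticity, $\mu_r(\varphi_r(t))=-c_rt^{k_r}+O(t^{k_r+1})$ with $c_r>0$. Put $k=\min_rk_r$.

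The function $\mu_r$ is linear in $w$ and nonzero, so its zero set is a regular hypersurface. By Proposition \ref{prop class}(b), $X^{\T_r}=X^{\T_{r+1}}$ on this hypersurface near $u^*$. Hence $|X^{\T_r}-X^{\T_{r+1}}|\le C|\mu_r|$ near $u^*$, and Gronwall's inequality gives $\varphi_{r+1}-\varphi_r=O(t^{k+1})$. So $\mu_r(\varphi_1(t))=\mu_r(\varphi_r(t))+O(t^{k+1})$ for all $r$. The coefficient of $t^k$ in $\mu_r(\varphi_1(t))$ is thus nonpositive for every $r$ and negative for some $r$.

We now use the lifted volume familiar from the planar flip algorithm. Let $w^*=w(u^*)$. Realize each cell of $w^*$ as the convex Euclidean polygon with vertices $v_a/w_a^*$. A triangulation $\T$ refining these cells determines, for each $w$, a piecewise affine function with values $w_a/w_a^*$ at the vertices. On the face $\triangle$ this function is $-\ip{p_\triangle(w)}{\cdot}$. Let $\Phi_\T(w)$ be its integral over one cell from each orbit. The function is concave across a diagonal $e$ exactly when $\mu_e(w)\ge0$. A flip changes the integral by the signed volume of the tetrahedron between the two graphs. Therefore $\Phi_{\T_r}-\Phi_{\T_{r+1}}=a_r\mu_r$ with a constant $a_r>0$. Summing over the cycle gives $\sum_ra_r\mu_r\equiv0$, which contradicts the previous paragraph.
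\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm flow}]
By Proposition \ref{prop class}(c), an initial triple in $\mathcal D$ is a pair $(\T,u(0))$ with $\T\in\mathfrak T$ and $u(0)\in U_\T$. The flow on $\T$ solves (\ref{global}) as long as it stays in $U_\T$. If it leaves $U_\T$, then by analyticity some flip is forced at the exit time. By Proposition \ref{prop class}(b), every forced flip can be performed and leads to a pair of the same kind. So, whichever edges are chosen, the flow with surgery follows the unique solution $u(t)$ of (\ref{global}).

If (b) holds, the limit is a zero of $X$. By Lemma \ref{lem L} it has curvature $\oK$, which gives (a).

Assume (a). By Proposition \ref{prop conv}, $u(t)$ exists for all time and converges exponentially fast to a point $\ou$ with curvature $\oK$. It remains to show that the number of flips is finite. If it is not, Lemma \ref{lem cycle} gives a strictly increasing sequence of flip times $t_n\to t^*\le\infty$. Let $u^*=\lim_{t\to t^*}u(t)$. For $t$ near $t^*$, the velocity $u'(t)$ equals $X^\T(u(t))$ for some $\T$ with $u^*\in U_\T$, and these fields are analytic near $u^*$.

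If $t^*<\infty$, apply Proposition \ref{prop ODE}(a) to $u(t^*-t)-u^*$. If $t^*=\infty$, apply Proposition \ref{prop ODE}(b) to $u(t)-\ou$, inside $\mathbf 1^\perp$ when $\kappa=0$. This is allowed because $DX^\T(\ou)=-L(\ou)^{s+1}$ for all these $\T$. In both cases there is $t'<t^*$ such that each of the finitely many functions $\mu_e(u(t))$, for all members of $\mathfrak T$, has constant sign on $(t',t^*)$.

Take $t_n\in(t',t^*)$, and let $\T$ be a triangulation in which a flip is forced at time $t_n$. Since $u(t_n)\in U_\T$, we have $u(t)\in U_\T$ on all of $(t',t^*)$. So on this interval $u$ is the integral curve of $X^\T$, and no edge of $\T$ violates (\ref{Del}). This is a contradiction.
\end{proof}

\section{The case of weights that are not admissible}\label{sec6}

\begin{proof}[\bf Proof of Theorem \ref{thm counter}]
Let $jk$ be an edge of the octahedron, with adjacent faces $ijk$ and $ljk$. Put $\eps\equiv1$ and
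\[
\eta_{jk}=2,\qquad \eta_{ij}=\eta_{jl}=-\tfrac12,\qquad \eta=1\text{ on all other edges}.
\]
In the face $ijk$ we have $\gamma_j=0$ and $\gamma_i=\gamma_k=\frac32$, and the face $ljk$ is symmetric to it. All other faces are rigid and have all $\gamma\ge\frac12$. So the structure condition holds, while (\ref{S3}) fails at the end $j$ of $jk$. In $ijk$,
\begin{gather*}
D=\tfrac94,\qquad h_i=\tfrac32w_j-3w_i,\qquad Q=3w_i(w_j-w_i)+3w_jw_k+\tfrac34w_k^2+\tfrac94\kappa,\\
B_j=(w_i-\tfrac12w_j)(w_k+2w_j).
\end{gather*}
Put $g=w_j-w_i-w_l$. In a neighborhood of $\{g\ge0\}$ in $U$, all triangles are nondegenerate and $\omega_e>0$ for all $e\ne jk$. By (\ref{jacobi}), $h_i/\sqrt{Q_{ijk}}$ and $h_l/\sqrt{Q_{ljk}}$ are the values of one odd increasing function at $h_i$ and $h_l$. Hence $\omega_{jk}$ has the sign of $h_i+h_l=3g$. All points of the connected set $\{g\ge0\}$ therefore give weighted Delaunay triples in one discrete conformal class.

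Let $u^*$ be the point with $w_j=4$ and $w=2$ at all other vertices. Then $g(u^*)=0$, and $B_j=0$ in both faces at $jk$. So both faces have a right angle at $j$, and flipping $jk$ would create a triangle $ijl$ of zero area. No other edge is flat.

It remains to steer the flow through $u^*$. By (\ref{form}), $L=L(u^*)$ is positive definite, on $\mathbf 1^\perp$ if $\kappa=0$. The gradient $\zeta=\nabla_ug(u^*)$ has entries $z_i,-z_j,z_l$ at $i,j,l$ and vanishes elsewhere. It lies in $\mathbf 1^\perp$ if $\kappa=0$. Since $L_{kj}=0$, we have
\[
(L\zeta)_k=L_{ki}z_i+L_{kl}z_l<0,\qquad \zeta_k=0 .
\]
So $\zeta$ is not an eigenvector of $L$. As $s\ne-1$, it is not an eigenvector of $L^{s+1}$ either. Hence there is a vector $x$, in $\mathbf 1^\perp$ if $\kappa=0$, with $\zeta^Tx>0$ and $\zeta^TL^{s+1}x<0$. For small $\tau>0$, put $\ou=u^*+\tau x$ and $\oK=K(\ou)$. Then $g(\ou)>0$, so $\oK$ is attained in the class. The solution of (\ref{flow}) through $u^*$ satisfies, at that point,
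\[
\frac{dg}{dt}=\zeta^TL^s\big(K(\ou)-K(u^*)\big)=\tau\,\zeta^TL^{s+1}x+O(\tau^2)<0 .
\]
Take as initial value a slightly earlier point of this solution, where $g>0$. The flow reaches $u^*$ in finite time, and the edge $jk$ violates (\ref{Del}) immediately afterwards. The surgery rule then requires the flip of $jk$ at $u^*$, which is impossible.
\end{proof}

\end{document}
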